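\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\title{Statistically self-similar solutions \\ of the planar network flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calP}{\mathcal P}
\newcommand{\calA}{\mathcal A}
\newcommand{\del}{\partial}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{main}{Main Theorem}

\begin{document}
\maketitle

\begin{abstract}
We construct coarsening solutions of the curvature flow of planar networks whose spatial statistics are exactly self-similar. They are typical realizations of a random flow of connected regular networks with bounded cells. The law of this flow is invariant under translations, rotations and parabolic dilations, and is mixing. Thus a scaling regime of the kind postulated by Mullins for grain growth exists for the flow itself, and not only for its mean field models. There is a continuum of such regimes with different topological statistics, which disproves Schweinhart's universality conjectures in the plane.
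\end{abstract}

\section{Introduction}
The motion of a planar network by curvature is the classical model for the growth of grains in a metal sheet \cite{Mu1}. In experiments and simulations with many grains, the small cells disappear, the others grow, and the pattern soon resembles an enlarged copy of its earlier self. Mullins \cite{Mu2} formulated this as the hypothesis of statistical self-similarity, and deduced from it that the mean area of a cell grows linearly in time.

Recall that a {\it regular network} is a locally finite union of smooth embedded arcs which meet only at their endpoints, in threes, at angles of $2\pi/3$. Its {\it cells} are the components of its complement. Cells must vanish if the network is to coarsen, but we shall need only the mildest way in which this can happen. A {\it flow with lens collapses} is a continuous family $N_t$ which is a smooth curvature flow of regular networks away from a locally finite set of points of space-time. At each of these points a two-sided cell shrinks to a point, leaving a Lipschitz graph which is smooth immediately afterwards.

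\begin{definition}
A scaling state is a random flow with lens collapses $(N_t)_{t>0}$ in $\RR^2$ such that
\begin{itemize}
\item[i)] almost surely, every $N_t$ is connected and all of its cells are bounded;
\item[ii)] its law is invariant under translations, rotations, and the dilations $(N_t)\mapsto(\lambda N_{t/\lambda^2})$, $\lambda>0$;
\item[iii)] the translations act ergodically;
\item[iv)] the length and number of junctions of $N_1$ in the unit disc have finite expectation.
\end{itemize}
\end{definition}

Condition iii) says that the self-similarity is visible in the spatial averages of a single solution, as Mullins' hypothesis requires, and is not produced by averaging over unrelated solutions.

The local theory of the network flow is by now well developed; see the survey \cite{MNPS}. Mazzeo and S\'aez \cite{MS} found the self-similar expanding networks which emerge from a union of half-lines. These underlie the short-time existence theorems of \cite{INS} and \cite{LMPS}, and weak solutions exist for all time \cite{KT}. An expander is self-similar about one point only, and much less is known about homogeneous networks. Self-similar solutions have been obtained for a mean field model of grain growth \cite{HLN} and for a one-dimensional analogue \cite{LP}. There are also exact computations for disjoint closed curves, which evolve independently of one another \cite{ABCS}. To our knowledge, no scaling state of the network flow itself has been constructed.

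It is commonly believed that there is exactly one such state, and Schweinhart \cite[Conjectures 1.1 and 1.2]{Sch} has made this precise. He calls a network homogeneous if its local statistics exist and are ergodic under translations. He conjectures that every flow with homogeneous initial condition converges as $t\to\infty$ either to a stationary network or to a single universal law. The convergence is that of Benjamini and Schramm in the first conjecture, and that of the rescaled local geometry in the second.

\begin{main}
Scaling states exist. More precisely, there is a number $\varphi_0<1$ such that for every $\varphi\in(\varphi_0,1)$ there is a scaling state, mixing under translations, in which the proportion of two-sided cells equals $\varphi$. For almost every realization, the local statistics of $t^{-1/2}N_t$ exist, are isotropic and do not depend on $t$. In particular, the mean area of a cell is a positive constant times $t$.
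\end{main}

A stationary network has straight edges, and hence has no two-sided cells. Taking $N_1$ as initial condition, for two different values of $\varphi$, gives the

\begin{corollary}
Both universality conjectures of \cite{Sch} are false in the plane.
\end{corollary}

We should say clearly that these states are very different from the one seen in simulations. Most of their cells are lenses, a few have very many sides, and neighbouring cells never switch. We prove nothing about the flow of a Poisson--Voronoi network, for instance. The theorem does show that the equation is compatible with exact statistical self-similarity, and that a universality statement must assume more than isotropy and mixing.

The solutions issue at $t=0$ from a space-filling network of Peano type. This is generated by replacing an arc with a fine meander which carries one small lens, and repeating indefinitely. The flow undoes these substitutions in reverse order. Two things have to be proved: that the errors do not accumulate over infinitely many scales, and that the flow is determined by the hierarchy, so that it inherits its ergodic properties. Both rest on the primitive of $y\,dx$ along the curves. This function is familiar from the work of Neves \cite{N} and from \cite{INS}, and Sobnack and Topping \cite{ST} showed that it governs the time after which a curve becomes regular. Our comparison principle for it resembles an argument of Thomas and Yau \cite{TY}. We also use the chord-arc estimates of Huisken \cite{H} and Andrews and Bryan \cite{AB}, and the theory of symmetric lenses from \cite{Lens} and \cite{BN}. The use of incommensurable scales and angles in a substitution comes from tiling theory \cite{Sa}, \cite{SS}.

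The substitution is described in \S 2. In \S 3 we collect some estimates for the flow, and in \S 4 we treat the collapse of a nearly symmetric lens. The flow of a finite hierarchy is analyzed in \S 5 and that of an infinite one in \S 6. The probabilistic assertions are proved in \S 7.

\section{A space-filling network}
A {\it tile} is a convex quadrilateral $Q=V_1V_2V_3V_4$ with an {\it entry} $V_1$ and an {\it exit} $V_3$. These two vertices are its {\it terminals}, and $r_Q$ is its diameter. The {\it spine} of $Q$ is the broken line from $V_1$ through the midpoint of $V_2V_4$ to $V_3$.

We use Cartesian coordinates {\it adapted} to $Q$: the origin is $V_1$, the $y$-axis is parallel to $V_2V_4$, and $Q\subset\{x\geq0\}$. The spine bisects every vertical chord of $Q$. We write it as the graph of $W'$, where $W(0)=0$. The angle of $V_1V_3$ is denoted $\theta_Q\in(-\pi/2,\pi/2)$.

Each of the following four rules cuts a tile into smaller tiles, and joins exits to entries by paths along their sides. These paths are called {\it rods}. The new spines and rods together replace the old spine.

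\medskip
\noindent{\it The grid rule.} Identify $Q$ with $[0,n]^2$ by the map which is affine on either side of $V_2V_4$ and sends $V_1,V_3$ to $(0,0),(n,n)$. The new tiles are the unit squares $c_{ij}$, with entry $(i,j)$ and exit $(i+1,j+1)$. Order them by increasing $i+j$. For fixed $i+j$, order them by increasing $i$ if $i+j$ is even, and by decreasing $i$ if it is odd. Join each exit to the next entry by the grid segment between them. This segment points down or to the left, and has length $2$, or length $1$ where $i+j$ changes.

In $Q$ itself, the tiles along $V_2V_4$ are similar to $Q$. The others are parallelograms spanned by $1/n$ times the two sides at $V_1$ or at $V_3$. A rod may have a corner where it crosses $V_2V_4$.

\medskip
\noindent{\it The row rule.} Cut $Q$ along disjoint segments joining one pair of opposite sides. Each piece has its entry and exit in the same relative position as $Q$, and the cuts are the rods.

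\medskip
\noindent{\it The pinwheel rule.} Here $Q$ is a square, numbered so that the incoming rod lies on $V_1V_2$ and the outgoing rod on $V_3V_4$. Let $v_1v_2v_3v_4$ be the concentric square obtained from $Q$ by a dilation with ratio in $[1/4,1/3]$ and a rotation with angle in $[0,\pi/8]$. These two parameters are chosen uniformly at random. The segments $V_iv_i$ cut the rest of $Q$ into four tiles. Writing $\Rightarrow$ for a tile and $\to$ for a rod, the route is
\[
V_1\Rightarrow v_2\to V_2\Rightarrow v_3\to v_2\Rightarrow v_4\to v_1\Rightarrow V_4\to v_4\Rightarrow V_3 .
\]

\noindent{\it The lens rule.} Here $Q$ is a square, identified with $[-K,K]^2$ so that the entry is $(K,K)$. The large constant $K$ is fixed in \S 5. Set
\[
O=(0,0),\quad O'=(0,\sqrt3),\quad J_\pm=(\pm2,0),\quad E_\pm=(\pm\tfrac32,\tfrac{\sqrt3}2),\quad H_\pm=(\pm\tfrac12,\tfrac{\sqrt3}2).
\]
The three tiles $J_-OH_-E_-$, $OH_+O'H_-$ and $OJ_+E_+H_+$ carry the {\it upper arc}
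\[
J_-\to E_-\Rightarrow O\to H_-\Rightarrow H_+\to O\Rightarrow E_+\to J_+ .
\]
Their reflections in the $x$-axis carry the {\it lower arc}. We call these six the {\it lens tiles}.

Cut the rest of the upper half of $Q$ into eight trapezoids by vertical segments above $J_\pm,E_\pm,H_\pm,O'$. Traverse these from right to left, each from its upper right to its lower left corner, with the cuts as rods. This leads from $(K,K)$ to $(-K,0)$. Join $(\pm K,0)$ to $J_\pm$ by two rods, the {\it stems}. Finally, go from $(K,0)$ to $(-K,-K)$ through the images of the eight trapezoids under $X\mapsto-X$. Three rods meet at equal angles at each of $J_\pm$.

\medskip
Fix $p\in(0,1]$ and a large integer $n$. The {\it pattern} of a tile $Q$ is obtained as follows. Apply the grid rule, and with probability $1-p$ stop there. Otherwise take the parallelogram $c_{ii}$ with $i=\lfloor n/4\rfloor$, which we call the {\it host}, and apply the row rule three times:
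\begin{itemize}
\item cut the host into equal parallelograms with side ratio at most $2$;
\item cut the first of these into $k_0$ equal strips;
\item cut a square out of the middle of the first strip by two perpendicular cuts.
\end{itemize}
Then apply the pinwheel rule to this square, and the lens rule to the inner square. The resulting tiles are the {\it children} of $Q$. All choices are made equivariantly under orientation preserving similarities.

Let $\calQ$ be the class of tiles with angles in $[\alpha,\pi-\alpha]$ and side ratios at most $\Lambda$. It is compact modulo similarities. Choose $\alpha$ small enough for the tiles in the last two rules, and then $k_0$ large in terms of $\alpha$. The three row steps create no new angles other than $\pi/2$, and their side ratios are bounded in terms of $\alpha$ alone. So if $\Lambda$ is large, the children of a tile in $\calQ$ are again in $\calQ$, whatever $n$ is. Until \S 6, constants may depend on $\calQ$ but not on $n$.

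The children of $Q$, and the straight parts of the new rods, have size comparable to $r_Q/n$. Every rod reaches a terminal along a side of the tile in question, and this remains true when that tile is subdivided. All turning angles at corners are bounded away from $\pm\pi$.

Iterating with independent choices gives a {\it hierarchy} of descendants of a tile $R$. Let $G(R,k)$ consist of the spines of the $k$th generation and all rods created up to that point. We add one rod along half of a side at each terminal of $R$, and keep its far end fixed under the flow.

No two segments of $G(R,k)$ overlap, since new rods run through the interior of the tile being cut. Different strands may touch at terminals, but they do not cross. In the grid rule, for example, one rod passes through each interior lattice point, with one corner on either side of it. By separating such contacts and pulling each new configuration slightly into the tile it replaces, we see that $G(R,k)$ is a limit of embedded polygonal networks. We treat it as an immersed network.

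Orient all edges from entry to exit. A {\it route} is an oriented path, which takes one of the two arcs at each lens. When we average over routes, each such choice has probability $1/2$. The tangent angle $\theta$ is always lifted to a real valued function, with jumps of $\pm\pi/3$ at junctions. Replacing a spine by a pattern does not change this lift on the adjoining rods, because all routes are limits of simple arcs in the same convex set.

\begin{lemma}\label{le:pattern}
Suppose $r_Q=1$, and use adapted coordinates. Along any route through the pattern of $Q$:
\begin{itemize}
\item[i)] $|\theta-\theta_Q|\leq\pi-3c_0$ outside the host, and also on the two adjoining rods, where $c_0>0$ depends only on $\calQ$. In the host, $\theta$ is bounded by an absolute constant.
\item[ii)] $x$ differs by $O(1/n)$ from a nondecreasing function.
\item[iii)] The integral of $y\,dx$ from $V_1$ to any point is $W(x)+O(1/n)$. The integral from $V_1$ to $V_3$, averaged over routes, equals that along the spine.
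\end{itemize}
\end{lemma}
\begin{proof}
The spines in the grid have $|\theta|<\pi/2$. Each rod runs backwards, parallel to a side of $Q$. If this side has angle $\beta\in(-\pi/2,\pi/2)$, then the rod has angle $\beta-\pi$ when $\beta>\theta_Q$, and $\beta+\pi$ when $\beta<\theta_Q$. The host involves five further steps, each of which changes $\theta$ by a bounded amount. This gives i). Part ii) is clear from the ordering.

For iii), let $\Pi$ be the union of an initial sequence of the $c_{ij}$, and $P$ the last exit. Every spine bisects its tile, so the route from $V_1$ to $P$ leaves half the area of $\Pi$ on each side. If there is a lens, this holds on average, by symmetry. Hence $\int y\,dx$ along the route is the mean of its values along the two arcs of $\del\Pi$ from $V_1$ to $P$. These arcs consist of the top and bottom of $Q$ up to $x(P)+O(1/n)$, together with staircases of bounded length in a vertical strip of width $O(1/n)$. Integrating by parts, the staircases contribute $O(1/n)$. They are absent when $\Pi=Q$.
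\end{proof}

\section{Estimates for arcs and junctions}
We use the following standard facts freely. A graph moving by curvature satisfies interior estimates for its gradient and all higher derivatives \cite{EH}. If the Gaussian density ratios of a regular flow are locally bounded by a constant less than $\sqrt{2\pi/e}$, then its curvature is locally bounded and its edges do not shrink to points \cite[Theorem 1.3 and the remarks after it]{INS}. This applies near a standard triod, whose density is $3/2$. A finite regular network continues to flow as long as these last two bounds hold \cite{MNPS}.

These estimates and pseudolocality \cite[Theorem 1.5]{INS} can be applied to one strand at a time. They show, by approximation, that a network which is locally a Lipschitz graph or a regular junction flows for a short time, with bounds depending only on this local structure. We always start or restart the flow in this way, using embedded approximations.

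In a limit of embedded flows, no other strand can touch a junction, since the three sectors there have angle less than $\pi$. If two smooth strands touch after the initial time, then by the strong maximum principle and analyticity they coincide. They then do so along their length, and backwards in time, for as long as both are smooth.

Now consider a single arc, with arclength $s$ and curvature $\kappa=\theta_s$. Let $\Box=\del_t-\del_s^2$, where $\del_t$ follows the normal motion. Then $\del_t(y\,dx)=d(\theta-y\kappa\sin\theta)$, so there is a primitive $w$ of $y\,dx$ with $\del_tw=\theta-y\kappa\sin\theta$. It follows that
\begin{equation}
\Box x=\Box y=\Box\theta=0,\qquad \Box w=\theta-\sin\theta\cos\theta. \label{eq:box}
\end{equation}
On a graph $y=u(x,t)$ we have $w_x=u$, and $w_t=\theta$ at fixed $x$. We call $\hat X=(x,y,w)$ the {\it lift} of the point $X=(x,y)$. The lift separates two strands which touch but enclose area between them.

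\begin{lemma}\label{le:barrier}
Let an arc move by curvature for $t\geq t_0$, with $\theta$ and $\hat X$ bounded. By its parabolic boundary we mean the initial arc together with the paths of the endpoints.
\begin{itemize}
\item[i)] Every point of the lift at time $t$ is within $C\sqrt{t-t_0}$ of the lifted parabolic boundary.
\item[ii)] Suppose that $|\theta-\theta_*|\leq\eta$ on the part of the lifted parabolic boundary within distance $b$ of a given point of the lift. Then $|\theta-\theta_*|\leq\eta+C(t-t_0)/b^2$ at that point.
\item[iii)] Suppose that $\theta\leq\theta_*$ on the parabolic boundary, except within a disc of radius $d$ at times $t\leq t_0+d^2$. Then $\theta\leq\theta_*+Cd/\sqrt{t-t_0}$.
\end{itemize}
Parts i) and ii) also hold with $X$ in place of $\hat X$. In that case, and in iii), $C$ depends only on $\sup|\theta-\theta_*|$.
\end{lemma}
\begin{proof}
By (\ref{eq:box}), $|\hat X-Z|^2+C(t-t_0)$ is a supersolution of $\Box$, as is $|X-Z|^2+2(t-t_0)$. Taking $Z$ to be the given point, we get i) and ii) from the maximum principle. For iii), compare with a multiple of the supersolution $d\,h^{-1/2}e^{-|X-X_0|^2/4h}$, where $h=t-t_0+d^2$ and $X_0$ is the centre of the disc.
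\end{proof}

Next we give a version for arcs of the estimate in \cite{H} and \cite{AB}. Let $d$ and $l$ be the chord length and arclength between two points. We say that an arc is {\it $\sigma$-embedded} if $d\geq\sigma\arctan(l/\sigma)$ for all pairs. Letting $l\to0$ shows that then $\kappa^2\leq8/\sigma^2$.

\begin{lemma}\label{le:chord}
Let an embedded arc move by curvature for a bounded time. Suppose that its two end portions stay a definite distance apart and are graphs, with bounded derivatives, over fixed segments of definite length. If the arc is initially $\sigma$-embedded, with $\sigma\leq1$, then the part between the midpoints of the end portions stays $c\sigma$-embedded. Here $c$ does not depend on $\sigma$ or on the length of the arc.
\end{lemma}
\begin{proof}
Let $u$ be one of the end graphs. Over the middle half of its segment, solve the flow with the boundary values of $u$ and initial values $u\pm c\sigma\chi$, where $\chi$ is a bump function. The rest of the arc avoids these two barriers. Their differences from $u$ solve linear uniformly parabolic equations, and so remain at least $c'\sigma$ in size near the midpoint. This proves the required inequality when one of the two points is a midpoint.

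For the other pairs, rescale so that the inequality reads $d\geq\psi(l)$ with $\psi=\arctan$. At a negative interior minimum of $d-\psi(l)$, both tangents make the angle $\beta=\arccos\psi'$ with the chord. If they are equal, moving both points forward gives $\del_td\geq0$, while $\del_tl\leq0$. If not, moving the points apart gives $\del_td\geq4\psi''$, while $-\del_tl=\int\kappa^2\geq4\beta^2/l$. Since $\beta^2\geq2(1-\psi')$, we then have
\[
\del_t\big(d-\psi(l)\big)\geq4\psi''+8\psi'(1-\psi')/l=0 .
\]
So the minimum cannot become negative.
\end{proof}

Finally we need to compare two networks. A {\it chart} is a Cartesian coordinate system in which a connected piece of the network is the union of two Lipschitz graphs $u_-\leq u_+$, its {\it sheets}, with $\{u_-<u_+\}$ an interval, possibly empty. Thus a chart contains an arc, a single junction, or a whole lens.

Two flows $N,N'$ of the same combinatorial type are {\it parallel} if they are covered by common charts whose vertical directions can be interpolated to one field of transversal segments joining corresponding sheets. A chart which contains a junction of one flow must contain the corresponding junction of the other. Two lenses in a common chart need not overlap.

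Suppose that $N$ and $N'$ are parallel between two fixed transversals, and that corresponding lenses have the same area, averaged over routes. Let $F$ be the signed area swept out between the two networks along a route, so that $\del_xF_\pm=u_\pm-u'_\pm$ in a chart. It does not depend on the route. Normalize it so that $\del_tF=\theta-\theta'$ at the first end. The angle $\theta_\pm$ jumps by $\pm\pi/3$ at each junction, so in any chart
\begin{equation}
\del_tF_\pm=\theta_\pm-\theta'_\pm\mp\frac\pi3(j-j'), \label{eq:Ft}
\end{equation}
where $j$ and $j'$ count the junctions of $N$ and $N'$ to the left of $x$. The right side is continuous.

\begin{proposition}\label{pr:compare}
As long as the flows are parallel, $|F|$ is bounded by its maximum at the initial time and at the two ends. This remains true through lens collapses.
\end{proposition}
\begin{proof}
By continuity we may work between collapse times. An interior maximum of $F$ occurs where corresponding sheets meet. Its value does not depend on the transversals, so we may compute in a chart. It suffices to show that $\del_tF\leq0$ at such a maximum.

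Now $F_+-F_-$ is the area of the lens of $N$ to the left of $x$, minus that of $N'$. The total areas are equal. So this difference is negative if $j<j'$ on both sides of $x$, and positive if $j>j'$ on both sides.

Suppose the maximum is attained by $F_+$. Then $F_+\geq F_-$ there, so $j\geq j'$ on at least one side. On that side $\del_x^2F_+\leq0$, that is, $\theta_+\leq\theta_+'$. Hence $\del_tF_+\leq0$ by (\ref{eq:Ft}). The case of $F_-$ is symmetric, and minima are treated by exchanging the flows.
\end{proof}

\section{The collapse of a lens}
We say that a network is {\it $\delta$-close} to a polygonal network $P$ if it has a parametrization over $P$ with two properties. Points move by at most $\delta$. The angle at each point is within $\delta$ of the interval spanned by the angles of the corresponding edge of $P$ within arclength $\delta$ of the corresponding point.

Let $\calP$ consist of the upper and lower arcs of the lens rule, with the stems extended to half-lines. Let $\calA$ be the enclosed area. A two-sided cell loses area at the rate $4\pi/3$, so we set $T=3\calA/4\pi$.

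Bellettini and Novaga \cite[Theorem 1.1]{BN} proved that an embedded lens which is symmetric about the line containing its stems flows smoothly until it shrinks to a point. After rescaling, it converges in $C^2$ to the self-shrinking lens of \cite{Lens}. The upper arc of the latter is the graph of an even, strictly concave function $u$ with
\[
\theta_x=-h,\qquad h=u-xu_x>0 .
\]
Our lenses are only nearly symmetric, and might rotate as they shrink. The next inequality will prevent this.

\begin{lemma}\label{le:shrinker}
On the self-shrinking lens, $1+u\theta_x>0$.
\end{lemma}
\begin{proof}
We must show that $uh<1$. This function vanishes at the junctions. With $g=xu+\sin\theta\cos\theta$, we compute
\[
(uh)_x=hg\sec^2\theta,\qquad g_x=2\sin\theta\,(u\sin\theta+x\cos\theta).
\]
At a maximum with $x>0$ we have $g=0$, so $uh=u^2+\sin^2\theta$. Also $0\geq g_x=2\sin^2\theta\,(u^2-\cos^2\theta)/u$. Thus $uh\leq1$. If the maximum is at $x=0$, then $uh=u(0)^2\leq1$, since $g_x\sim2u(0)(u(0)^2-1)x^2$ there. In either case, equality would make the arc tangent to the unit circle, which solves the same equation. The arc would then be a semicircle, and would meet the axis at the wrong angle.
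\end{proof}

\begin{proposition}\label{pr:lens}
There is a $\delta_0>0$ with the following property. Let $K\geq1/\delta_0$, and consider a piece of a flow consisting of a lens and two stems which end on $x=\pm K/2$, with $|\theta|\leq\delta_0$ at these ends. Suppose that at some time $s\leq\delta_0$ it is $\delta_0$-close to the corresponding part of $\calP$, and that the lens has area $\calA-4\pi s/3$.

Then this piece has no singularity before time $T$. At time $T$ the lens shrinks to a point, and until time $T+1$ the piece continues as a graph of small slope. Any two such flows are parallel.
\end{proposition}
\begin{proof}
{\it Step 1. Approach to the self-shrinking lens.} Take any sequence of such flows with $\delta_0\to0$. By the local estimates, a subsequence converges for a short time to a flow starting from $\calP$. Apply Proposition \ref{pr:compare} to this limit and its mirror image between $x=\pm R$, and let $R\to\infty$. The boundary values of $F$ tend to zero, so the limit is symmetric. It is embedded for $t>0$, so \cite{BN} applies to it. The same comparison shows that the limit is unique, and the convergence continues on compact subsets of $(0,T)$. Far out along the stems, $\theta$ is small by the maximum principle.

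Hence, if $\delta_0$ is small, there is a fixed time $t_1<T$ at which the flow is as close as we wish in $C^1$ to a scaled copy of the self-shrinking lens. Any two of our flows are parallel up to that time.

\smallskip
{\it Step 2. The lens remains graphical.} The argument is a form of Alexandrov reflection. Rotate the coordinates by a small angle $\zeta>0$, and consider $g=\theta_++\theta_-$, both angles being taken at the same new abscissa. On the self-shrinking lens, the new vertical line through $(x,0)$ meets the two arcs above $x\mp\zeta u+O(\zeta^2)$. So
\[
g=-2\zeta(1+u\theta_x)+O(\zeta^2)<0
\]
by Lemma \ref{le:shrinker}, while $g=-2\zeta$ on the stems. Fix such a $\zeta$. We may then assume that $g<0$ for our flow at time $t_1$.

We claim that this persists. On each sheet $\theta_t=\cos^2\theta\,\theta_{xx}$, so
\[
g_t=\cos^2\theta_+\,g_{xx}+\sin g\,\sin(\theta_+-\theta_-)\,\del_x^2\theta_- .
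\]
Thus a first zero of $g$ can only occur at a junction. There the stem is horizontal and $\theta_\pm$ equal $\pi/3$ and $-\pi/3$ in some order. The curvature of the stem is $\kappa_++\kappa_-$, and $\kappa=\theta_x\cos\theta$. So the two one-sided derivatives of $g$ agree, which contradicts Hopf's lemma.

The same argument applies to the rotation by $-\zeta$. In the original coordinates, therefore, $|\theta|\leq\zeta$ on the stems. The maximum principle then gives $|\theta_\pm|\leq\pi/3+\zeta$ on the arcs. This keeps the network graphical in all three frames. In particular, after time $t_1$ the whole piece lies in a single chart.

\smallskip
{\it Step 3. There is no singularity at a time $T'<T$.} The area is bounded below before $T'$, so the two junctions stay apart. By the monotonicity formula, a tangent flow at $(x_0,y_0,T')$ is a regular self-shrinker with at most one junction, consisting of at most two Lipschitz sheets; see \cite{INS}, \cite{MNPS}. An unbounded self-shrinking curve lies on a line through the origin \cite{AL}. So the tangent flow is a line, a standard triod, or a double line. In the first two cases the point is regular.

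In the last case the density is $2$, and every tangent flow at the point is a double line. For $t$ near $T'$, no junction lies within any fixed multiple of $\sqrt{T'-t}$ of $x_0$, since on one side of a junction there is only one sheet, of small slope. So on $|x-x_0|\leq4\sqrt{T'-t}$ the function $v=u_+-u_-$ is positive and is $o(\sqrt{T'-t})$. By interior estimates it satisfies $v_t=a_1v_{xx}+a_2v_x$ there, with $0<a_1\leq1$ and $a_2=o((T'-t)^{-1/2})$. The function
\[
(T'-t)^{1/4}\Big(1-\frac{(x-x_0)^2}{16(T'-t)}\Big)
\]
is a subsolution. Hence $v(x_0,t)\geq c(T'-t)^{1/4}$, which is a contradiction.

\smallskip
{\it Step 4. The lens shrinks to a point.} Let $x_-(t)<x_+(t)$ be the abscissae of the junctions, and $m(x,t)$ the area of the lens to the left of $x$. Then $m_t=\theta_+-\theta_--2\pi j/3$. This is negative wherever $m>0$ and $m_{xx}\leq2$.

Given $t_2<T$, put $x_0=x_-(t_2)-(4\pi(T-t_2)/3)^{1/2}$. The maximum principle gives $m\leq(x-x_0)^2$ for $x\leq x_-(t_2)$ and $t\geq t_2$. So $x_-(t)\geq x_0$ for all later $t$, and it follows that $x_-(t)$ has a limit as $t\to T$. The same holds for $x_+$. The two limits agree, since otherwise $v$ would stay positive between them by the strong maximum principle, whereas the area tends to zero. At time $T$ we are left with a graph with $|\theta|\leq\zeta$, and this bound persists.
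\end{proof}

\section{The flow of a finite hierarchy}
We now study the flow starting from $G(R,k)$. The {\it unit} of a tile $Q$ with parent $Q'$ is $\ell_Q=r_{Q'}/n$, and $\ell_R=r_R$. Thus $\ell_Q$ is comparable to $r_Q$, and siblings have the same unit.

Fix a small $a>0$. On each of the two rods adjoining $Q$, mark the point at distance $a\ell_Q$ from the terminal. The segment of the rod of length $a\ell_Q$ centred at this point is a {\it window} of $Q$. A short segment through the point, parallel to $V_2V_4$, is a {\it gate}. The {\it block} of $Q$ is the part of the flow between its two gates. Its {\it model} $P_Q$ consists of the spine and the two pieces of rod out to the gates. When we say that a block is $\delta$-close to its model, lengths are measured in units of $\ell_Q$.

We argue by continuity in time, using the following condition for a small constant $\tau$.
\begin{itemize}
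\item[$(*)$] For every $Q$ and all $t\leq\tau\ell_Q^2$, the strand which starts on a window of $Q$ remains a graph over that window, with slope at most $1/10$.
\end{itemize}
These strands are initially straight. So $(*)$ and interior estimates give
\begin{equation}
|\theta-\theta_{\rm rod}|\leq C(t/\ell_Q^2)^2 \label{eq:flat}
\end{equation}
over the middle half of each window, with similar bounds for derivatives. In particular, the block is well defined for $t\leq\tau\ell_Q^2$.

Between blocks there are only {\it rod pieces}. Each starts as a segment, a segment with one corner, or a standard triod. The maximum principle applies to $\theta$ on these. On a triod it applies to $\theta-\theta_{\rm rod}$, which is continuous at the junction and whose outward derivatives there sum to zero. So, by (\ref{eq:flat}) and Lemma \ref{le:barrier}, rod pieces stay smooth, and stay as close as we wish to their initial shape if $\tau$ is small.

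We can also keep exact track of areas. Take the integral of $y\,dx$ between two marked points, closed up along the gates and averaged over routes. It is continuous through collapses, and its time derivative is the average of $\int\kappa\,ds$. The jumps $\pm\pi/3$ cancel in this average, so
\begin{equation}
\frac{d}{dt}\int y\,dx=\theta(\text{second gate})-\theta(\text{first gate}). \label{eq:area}
\end{equation}
By Lemma \ref{le:pattern}, the initial value does not change when spines are replaced by patterns. In the same way, the averaged area of a lens which is similar to $\calP$ with ratio $q$ is exactly $q^2\calA-4\pi t/3$, whatever descendants it carries.

The constants are chosen in the order $\delta_0$, $K$, $\calQ$, $a$, $\delta_1$, $\tau$, $n$. The next two results assume that $(*)$ holds up to some time, and their conclusions hold up to that time. In both we normalize $r_Q=1$, set $\rho=1/n$, and use adapted coordinates. Let $\Sigma\subset\RR^3$ be the union of the surface $\{(x,y,W(x)):(x,y)\in Q\}$ and the lifts of the two rods of $P_Q$. A rod lies strictly above or below the spine. So at distance $d$ from its terminal, the lifted rod is at distance at least $cd^2$ from the surface.

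\begin{lemma}\label{le:start}
Suppose that the blocks of the children of $Q$ are $\delta_1$-close to their models for $\tau\rho^2/2\leq t\leq\tau\rho^2$. Then after this time the only singularity in the block of $Q$ is the collapse of the lens in its pattern, if there is one. At a time $t_0=C\rho^2$ the block is an arc with these properties:
\begin{itemize}
\item[i)] it is $c\rho$-embedded and $|\theta-\theta_Q|\leq\pi-c_0$, and both remain true until time $\tau\ell_Q^2$;
\item[ii)] its length is at most $C/\rho$, and $x$ is within $C\rho$ of a function which decreases, then increases, then decreases;
\item[iii)] its lift is within $C\rho$ of $\Sigma$.
\end{itemize}
Moreover, for $t\leq t_0$ the strands along the two rods of $P_Q$ satisfy $|\theta-\theta_{\rm rod}|\leq C\rho^2$ at distance at least $a\ell_Q/10$ from the terminals. Here $C$ and $c$ may depend on $\tau$.
\end{lemma}
\begin{proof}
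Assume that there is a lens, since the other case is simpler. Its scale $q$ is comparable to $\rho$. At time $\tau\rho^2$ the block is $\delta_1$-close, in units of $\rho$, to the pattern of $Q$ with its adjoining rods. Its curvature is at most $C/\rho$.

In the coordinates of the lens rule, the discs of radius $K/10$ about $(\pm K/2,0)$ meet the pattern only in the stems. Apply Lemma \ref{le:barrier} ii), without lifting, to the two edges which contain the stems. As long as the junctions stay away from these discs, we get $|\theta|\leq\delta_1+C/K^2$ near their centres until time $t_1=(T+1)q^2$. By Lemma \ref{le:pattern} i), this $C$ is an absolute constant. Fix $K\geq1/\delta_0$ so large that $C/K^2<\delta_0/2$ and that the lens in Proposition \ref{pr:lens} stays in $|x|<K/4$. For $\delta_1$ and $\tau$ small, that proposition then governs the {\it lens zone} between $x=\pm K/2$ until time $t_1$.

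The two arcs outside the lens zone are $c\rho$-embedded at time $\tau\rho^2$. Otherwise, after rescaling by $1/\rho$, a sequence of counterexamples would produce two distinct limit strands which touch, and hence coincide. This is impossible for small $\delta_1$, since they follow parts of the pattern which meet only at isolated points and at definite angles.

By Lemma \ref{le:chord} at scale $\rho$, these two arcs remain $c\rho$-embedded until time $t_1$. At that time the lens zone is a graph with curvature at most $C/\rho$. The same compactness argument now shows that the whole block is $c\rho$-embedded: a coincidence could be followed out of the lens zone, and then back to time $\tau\rho^2$. By Lemma \ref{le:chord} at scale $1$, and (\ref{eq:flat}), the block stays $c\rho$-embedded from then on.

At time $\tau\rho^2$ we have $|\theta-\theta_Q|\leq\pi-2c_0$ outside a disc of radius $C\rho$ containing the host. Apply Lemma \ref{le:barrier} iii), counting the lens zone up to time $t_1$ as part of the parabolic boundary. This gives the angle bound in i) for $t\geq t_0$, if $t_0/\rho^2$ is large enough.

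At time $\tau\rho^2$, (\ref{eq:area}) shows that $w$ at every gate of a child differs from its value on the pattern by $O(\rho^2)$. Note that this error does not accumulate along the route. So ii) and iii) hold at that time by Lemma \ref{le:pattern}. From then until $t_0$, both $X$ and $w$ change at a rate at most $C/\rho$ outside the lens zone, and the lens zone has length $O(\rho)$. So ii) and iii) still hold at $t_0$.

For the last assertion, take the strand from a gate of $Q$ to the nearest gate of a child. After time $\tau\rho^2$, let its inner endpoint follow the normal motion. This endpoint stays within $C\rho$ of the terminal, so the unlifted Lemma \ref{le:barrier} ii) applies.
\end{proof}

The following is the main step. The error $\delta_1$ at the level of the children gives an arbitrarily small error at the level of the parent.

\begin{proposition}\label{pr:straight}
For every $\delta>0$ there is an $s(\delta)>0$, independent of $\tau$, with the following property. Let $s'>0$, and let $n$ be sufficiently large in terms of $\delta$, $s'$ and $\tau$. Then, under the hypothesis of Lemma \ref{le:start}, the block of $Q$ is $\delta$-close to $P_Q$ whenever $s'\leq t/\ell_Q^2\leq\min(s(\delta),\tau)$.
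\end{proposition}
\begin{proof}
Consider any sequence of such blocks with $n\to\infty$, and assume that the tiles converge. We show that a subsequence converges smoothly for $t>0$, and that the limit is $\delta/2$-close to $P_Q$ for a time which depends only on $\delta$, $a$ and $\calQ$.

\smallskip
{\it Step 1. A length bound.} Write $x=\lambda+\mu$ at time $t_0$, where $\lambda$ has three monotone pieces, $|\mu|\leq C\rho$, and $\mu=0$ at the ends. Extend $\lambda$ and $\mu$ as solutions of $\Box=0$ with constant boundary values. The gates are vertical, so $x=\lambda+\mu$ at all later times. The bound on $\mu$ persists. By Sturm's theorem \cite{An}, $\lambda$ still has at most three monotone pieces.

Let $L(t)$ be the length. By (\ref{eq:flat}), $L'\leq C-\int\kappa^2$, so $L\leq C/\rho$. Let $v$ be the signed distance from the line $V_1V_3$, and set
\[
I(t)=\int v^2\,dx=\int v^2\,d\lambda-2\int v\mu\,dv .
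\]
The right side shows that $|I|\leq C$. On the other hand, $v_s=\sin(\theta-\theta_Q)$, so
\[
I'=2\cos\theta_Q\int v\kappa\,ds=-2\cos\theta_Q\int(\theta-\theta_Q)\sin(\theta-\theta_Q)\,ds+O(1).
\]
By Lemma \ref{le:start} i), the last integrand is at least $c(1-\cos(\theta-\theta_Q))$. The integral of $\cos(\theta-\theta_Q)$ is bounded, being a component of the chord between the ends. Hence $I'\leq C-cL$, and
\[
\int L\,dt\leq C
\]
uniformly in $n$. It follows that for each $s>0$ there is a time in $[s/2,s]$ at which $L$ and $\int\kappa^2$ are bounded independently of $n$.

\smallskip
{\it Step 2. The limit flow.} At these times a subsequence converges in $C^1$. It therefore converges smoothly for a short time afterwards. In the limit $x=\lambda$. A zero of $x_s$ without a sign change would produce extra sign changes at earlier times \cite{An}. So the limit consists of three graphs over the $x$-axis, joined at two folds.

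By Lemma \ref{le:barrier} i), its lift lies within $C\sqrt t$ of $\Sigma$, and this $C$ does not depend on $\tau$. The lift can pass between a rod and the surface only within $Ct^{1/4}$ of a terminal. So for small $t$ the folds lie near the terminals, the two outer graphs follow the rods, and on the middle graph $w=W+O(\sqrt t)$.

Adjacent graphs are distinct near their common fold, and so by the strong maximum principle they are disjoint. Thus the limit is embedded. Lemma \ref{le:chord} now gives curvature bounds, uniform in $n$, for all later times. Letting $s\to0$, we obtain a smooth limit flow for all $t>0$.

\smallskip
{\it Step 3. Its initial value.} Let $u$ be the middle graph. There $w_t=\arctan w_{xx}$, and $w\to W$ as $t\to0$. The difference quotients $f=(w(x+h,t)-w(x,t))/h$ are bounded by $\sup|u|$. They solve $f_t=a_1f_{xx}$ with $0<a_1\leq1$, and they tend locally uniformly to the difference quotients of $W$ as $t\to0$. Compare $f$ with the barriers
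\[
W'(x_0)\pm\Big(\eta+C_\eta\big((x-x_0)^2+2t\big)\Big),
\]
and let $h\to0$. We find that $u\to W'$ locally uniformly as $t\to0$.

Away from the three corners of $P_Q$, the same barriers show that each graph is within $Ct$ of the corresponding segment. So $\theta$ converges there by the interior estimates. The bound $|\theta-\theta_Q|<\pi$ ensures that it converges to the correct lift.

Finally, consider the subarc between two points at distance $\delta/4$ from a corner, one on each side. Given $d>0$, at a sufficiently early time its angle is almost that of $P_Q$ outside a disc of radius $d$. Apply Lemma \ref{le:barrier} iii) to $\pm\theta$ from that time on, and let $d\to0$. This confines $\theta$ on the subarc to a small neighbourhood of the interval spanned by the two adjacent angles. All estimates in this step depend only on $\delta$, $a$ and $\calQ$.
\end{proof}

\begin{proposition}\label{pr:finite}
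If $\tau$ is small and $n$ is large, then for every $R$ and $k$ there is a flow with lens collapses starting from $G(R,k)$ and defined until time $\tau r_R^2$. It satisfies $(*)$, and the hypothesis of Lemma \ref{le:start} holds for every tile which has children. A lens of scale $q$ collapses exactly at time $Tq^2$.
\end{proposition}
\begin{proof}
The flow exists and satisfies $(*)$ for a short time. Suppose it does so up to time $t^*$. The block of a tile in the last generation starts as its own model. By the local estimates it is $\delta$-close to this model for $t\leq s(\delta)\ell_Q^2$, after decreasing $s(\delta)$ if necessary. Take $\tau\leq s(\delta_1)$. Then Proposition \ref{pr:straight}, with $s'=\tau/2$, carries the hypothesis of Lemma \ref{le:start} from each generation to the preceding one. So up to and including time $t^*$ the only singularities are lens collapses, and the flow can be continued.

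It remains to improve the constant in $(*)$. The outer half of a window of $Q$ belongs to a rod piece, and there the slope is $O(\tau)$. On the inner half, for $t\leq t_0$, we use the last assertion of Lemma \ref{le:start}.

For $t\geq t_0$, start at the gate and move inwards. As long as $\theta-\theta_{\rm rod}$ is small, the lift stays near the lifted rod, and hence at a definite distance from the rest of $\Sigma$. Lemma \ref{le:barrier} ii) and Lemma \ref{le:start} then give $|\theta-\theta_{\rm rod}|\leq C\tau+o(1)$ as $n\to\infty$, with $C$ independent of $\tau$. So this estimate extends across the window. The same argument with $t_0=0$ applies to the last generation. For $\tau$ small and $n$ large, all slopes are at most $1/20$, and $(*)$ persists beyond $t^*$.
\end{proof}

\section{Passage to the limit}
A {\it complete hierarchy} is an increasing sequence of tiles, each a child of the next, whose interiors exhaust the plane, together with all their descendants. Its {\it truncations} are the networks $G(R,k)$.

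\begin{proposition}\label{pr:limit}
Let $n$ be sufficiently large. For every complete hierarchy, the flows of the truncations converge as $R$ exhausts the plane and the largest tile of the last generation shrinks to zero. The limit is a connected flow with lens collapses on $\RR^2\times(0,\infty)$. It depends measurably on the hierarchy and commutes with orientation preserving similarities, with time scaled parabolically.
\end{proposition}
\begin{proof}
Let $N$ and $N'$ be the flows of two truncations. Their common lenses have equal areas. By (\ref{eq:area}), we can normalize $F$ so that $F=\int_0^t(\theta-\theta')\,dt$ at every common gate, for as long as that gate is defined.

We first show that the flows are parallel. Let $Q$ be a tile which is not the root of either truncation, and whose grandchildren occur in both. Set
\[
\rho=r_Q/n^2,\qquad I_Q=[s_0\rho^2,\ \tau n^2\rho^2].
\]
Given a small $\delta_2>0$, choose $s_0\ll\min(\delta_2,s(\delta_2),\tau)$, and then $n$ large. By Proposition \ref{pr:straight}, at time $s_0\rho^2$ the blocks of all grandchildren are $\delta_2$-close to their models in both flows. So the two blocks of $Q$ are then parallel, and $|F|\leq C\delta_2\rho^2$. At the gates of $Q$, (\ref{eq:flat}) gives $|F|\leq C\rho^2/n^2$ throughout $I_Q$. Hence, by Proposition \ref{pr:compare},
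\begin{equation}
|F|\leq C\delta_2\rho^2 \label{eq:small}
\end{equation}
for as long as the blocks remain parallel.

They do remain parallel on all of $I_Q$. This is clear on rod pieces, and on the blocks of the grandchildren while these are $\delta_1$-close to their models. In the lens zones of the children it is part of Proposition \ref{pr:lens}. Everywhere else, Lemma \ref{le:start} bounds both curvatures by $C/\rho$, with $C$ independent of $\delta_2$ and $n$, and the higher derivatives are bounded accordingly. Interpolating with (\ref{eq:small}), we see that $N'$ is a normal graph over $N$ whose $C^1$ norm at scale $\rho$ is small with $\delta_2$. So parallelism cannot be lost. We now fix $\delta_2$, $s_0$ and $n$, and allow constants to depend on them.

The intervals $I_Q$ of a tile and of its children overlap. Fix $t_1>0$ and a large tile $Q$, and take two sufficiently fine truncations whose roots strictly contain $Q$. Then the two blocks of $Q$ are parallel for all $t\in[t_1,\tau r_Q^2/n^2]$. At time $t_1$ we have $|F|\leq Ct_1$, by (\ref{eq:small}) and, on rod pieces, by (\ref{eq:Ft}). A second application of Proposition \ref{pr:compare} gives
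\[
|F|\leq Ct_1+Ct^3/r_Q^4 .
\]
The right side tends to zero as $t_1\to0$ and $r_Q\to\infty$. Together with the uniform estimates of \S 5, this shows that the flows converge. The convergence is smooth outside the final stage of each lens zone, where it is uniform convergence of Lipschitz sheets. Proposition \ref{pr:lens} applies to the limit in each such zone, so the convergence is smooth away from the collapse point there too.

By comparison with shrinking circles, the part of the flow outside the block of $Q$ penetrates at most $C\sqrt t$ into $Q$. So the limit is locally finite, and it is an increasing union of connected blocks. It is embedded, since two coinciding strands could be followed to a junction. The avoidance principle keeps other strands away from the collapse points as well. The limit does not depend on the truncations used, and this gives the remaining assertions.
\end{proof}

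We also note two bounds for $t\leq\tau\ell_Q^2$:
\begin{equation}
\text{the block of $Q$ has length at most $Cr_Q^2/\sqrt t$, and has at most $Cr_Q^2/t$ junctions.} \label{eq:count}
\end{equation}
Indeed, the tiles $Q'\subset Q$ with $\tau r_{Q'}^2/n^2<t\leq\tau\ell_{Q'}^2$ partition $Q$. Each has size comparable to $\sqrt t$, and its block has length at most $C\sqrt t$. The rest of the block of $Q$ consists of rod pieces, and these rods lie on the boundaries of the $Q'$ without overlapping. The surviving lenses belong to the patterns of tiles of size at least $c\sqrt t$, and there are at most $Cr_Q^2/t$ of those.

\section{Statistics of the flow}
It remains to choose the hierarchy at random. Call a tile {\it special} if it arises as the rectangle $[2,K]\times[0,K]$ in the lens rule. All special tiles are similar.

Grow a hierarchy from a special tile $S_0$, and pick a uniformly distributed point of $S_0$. At each generation, the tile containing this point is special with conditional probability bounded below. So the point lies in an infinite sequence $S_0\supset S_1\supset\cdots$ of special tiles. The $i$th {\it cycle} is the hierarchy in $S_i$, up to similarity, with $S_{i+1}$ marked and the descendants of $S_{i+1}$ omitted. The cycles are independent and identically distributed.

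In particular, the logarithm of the size of $S_i$, together with its orientation, performs a random walk on $\RR\times S^1$. The steps have finite mean. Their law is absolutely continuous, because of the two parameters in the pinwheel rule.

Now take a two-sided sequence of cycles, in the stationary version for which the numbers $\log r_{S_i}$ form a stationary renewal process on $\RR$. Place the point $\bigcap S_i$ at the origin, and apply an independent uniform rotation. The resulting law $\mathbb P$ is invariant under dilations and rotations by construction.

Let $S(L)$ be the largest special tile of size less than $e^L$ which contains the origin. Given its size and orientation, the hierarchy inside it has the original law, and the origin is an independent uniform point of it. Its size is $e^{L-O(1)}$ in probability. Letting $L\to\infty$, we see that the hierarchy is almost surely complete, and that $\mathbb P$ is translation invariant.

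\begin{lemma}
The law $\mathbb P$ is mixing under translations.
\end{lemma}
\begin{proof}
Let $f$ be a bounded function of $S(L_0)$ and its descendants. As $L_0$ varies, such functions are dense in $L^2(\mathbb P)$. The steps of our walk are absolutely continuous, so two copies with different starting points can be coupled to meet. This gives the renewal theorem in total variation; see \cite{Th}. That is, as the size of $S_0$ tends to infinity, the size and orientation of the first $S_i$ below $e^{L_0}$ converge to their stationary law.

Therefore the expected average of the translates of $f$ over a large special tile tends to $\mathbb Ef$. The maximal special tiles of size less than $e^L$ cover almost all of the plane, and given these tiles, the hierarchies inside them are independent. Average the translates of $f$ over a disc, let its radius tend to infinity, and then let $L\to\infty$. The averages converge to $\mathbb Ef$ in $L^2$, which proves ergodicity.

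Mixing follows by a standard argument. Consider the maximal spectral type of the translations on functions of mean zero. It is a measure class on $\RR^2$ with no atom at the origin. It is invariant under rotations and dilations, and these act transitively on $\RR^2\setminus\{0\}$. So it is the Lebesgue class, and correlations decay by the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $(N_t)$ be the flow which Proposition \ref{pr:limit} assigns to a hierarchy with law $\mathbb P$. Its law inherits all the invariances of $\mathbb P$, and is mixing. Almost surely, infinitely many of the ancestors $S_i$ contain a disc of radius $cr_{S_i}$ about the origin. So (\ref{eq:count}) and the ergodic theorem show that the densities of length and of junctions are finite.

We next show that the cells are bounded. Fix a cell of $N_t$, and a large ancestor $Q$ whose interior it meets far from $\del Q$. Either the cell is enclosed by the block of $Q$, or it is the cell on the left or on the right of this block. A cell on the left of one block is either enclosed by, or on the left of, every larger block, and similarly on the right. Now the cell on the right of an upper lens tile is enclosed by the block of the parent, and so is the cell on the left of a lower lens tile. Since the cycles are independent, both kinds of tile occur infinitely often among the ancestors. Hence every cell is bounded, and $(N_t)$ is a scaling state.

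For each $t$, the ergodic theorem identifies the spatial averages of $t^{-1/2}N_t$ with expectations for $N_1$. The exceptional null set can be chosen independently of $t$ for the density of cells, for the frequency of any finite rooted graph, and for any bounded local functional which is continuous at regular times. To see this, apply the ergodic theorem to the supremum and infimum over short rational time intervals. Their expectations are close, because junctions move a bounded distance in bounded time and almost surely no collapse occurs at a given time.

Finally we compute the proportion $\varphi(p)$ of two-sided cells. The cells of $N_t$ correspond to the lenses which collapse after time $t$. By scale invariance, these have density $c/t$ for some $0<c<\infty$, so the mean area is $t/c$. Among them, the ratio $z$ of the collapse time to $t$ has density $z^{-2}$ on $(1,\infty)$.

A cell has more than two sides exactly when some lens descended from its six lens tiles is still present. These tiles have fixed shapes. So the probability of this, given $z$, is a function $\pi_p(z)$ of $z$ and $p$ alone, and
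\[
1-\varphi(p)=\int_1^\infty\pi_p(z)\,\frac{dz}{z^2}.
\]
For fixed $z$, only boundedly many generations are involved. Thus $\pi_p(z)$ is a polynomial in $p$ which vanishes at $p=0$. It is positive when $p>0$ and $z$ is large. By dominated convergence, $\varphi$ is continuous on $(0,1]$, is less than $1$, and tends to $1$ as $p\to0$. It therefore takes every value between $\varphi_0=\varphi(1)$ and $1$.
\end{proof}

Each lens has two junctions, so $\varphi$ is also the proportion of vertices which lie on a cycle of length two. It is therefore determined by the Benjamini--Schramm limit of $N_t$, as well as by the law of its rescaled local geometry. This is what is needed for the corollary in \S 1.

\end{document}
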